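\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\irr}{\mathrm{irr}}
\DeclareMathOperator{\ab}{ab}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{Chern classes of the Hodge bundle on Severi varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a recursion for the degrees of all Chern classes $\lambda_k$ of the Hodge bundle on the generalized Severi varieties of plane curves. It holds for every degree, genus and $k$, and concerns the Severi varieties themselves rather than virtual classes. The case $k=1$ is a theorem of Fedorchuk. We then show that in characteristic $p$ the same numbers count plane curves of given degree, genus and $p$-rank through general points. In particular, smooth plane curves of any degree attain every $p$-rank. We also find the order of growth of the degree of $\lambda_1$, relative to the Severi degree, when the genus is proportional to the degree.
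\end{abstract}
\maketitle

\section{Introduction}

\subsection{Statement of the problem}
Write $\pp(d)$ for the projective space of plane curves of degree $d$, and $H$ for its hyperplane class. The curves through a point $q$ form a hyperplane $H_q$. The Severi variety $V^{d,\delta}\subset\pp(d)$ is the closure of the set of $\delta$-nodal curves, and $V^{d,\delta}_{\irr}$ is the closure of the set of irreducible ones. Both have dimension $3d+g-1$, where $g=\binom{d-1}{2}-\delta$.

The members of $V^{d,\delta}_{\irr}$ through $3d+g-1-k$ general points form a $k$-dimensional family with a rational map to $\overline{M}_g$. We ask for the degree $L^{d,\delta}_{k,\irr}$, on this family, of the Chern class $\lambda_k$ of the Hodge bundle.

For $k=0$ this is the degree $N^{d,\delta}_{\irr}$ of the Severi variety, found by Caporaso and Harris \cite{CH}. For $k=1$ it was found by Fedorchuk \cite{F}, who resolved the moduli map on a surface. For large $k$ the family contains non-reduced curves and complicated singularities, and no explicit resolution is available. Bousseau \cite{B1,B2} has computed the integrals of $\lambda_k$ against virtual classes of spaces of stable maps. Those spaces have components other than the one birational to the Severi variety, and the virtual integrals are different numbers.

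Our main result, Theorem \ref{main}, computes $L^{d,\delta}_{k,\irr}$ for all $d$, $\delta$ and $k$. Theorem \ref{prank} carries the result to every characteristic and says what these numbers count.

\subsection{Notations and conventions}
The ground field is $\cc$, except in Lemma \ref{ghost}, Chapter \ref{charp} and statements about $p$-ranks. Curves may be disconnected. The geometric genus of a reduced curve $X$ with normalization $X^\nu$ is $1-\chi(\OO_{X^\nu})$, while $\ab(X)$ denotes the sum of the genera of the components of $X^\nu$. An alteration is a projective, surjective, generically finite morphism.

\begin{definition}\label{def}
Let $Z$ be an irreducible projective variety with a family of smooth curves over a dense open subset. Choose an alteration $\pi:\tilde Z\to Z$, with $\tilde Z$ smooth, over which the family extends to a family of nodal curves. Let $\EE$ be its Hodge bundle and $\lambda_k=c_k(\EE)$. Put
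\[
\lambda_k[Z]=\frac{1}{\deg\pi}\,\pi_*(\lambda_k\cap[\tilde Z]),
\]
and extend this additively to reducible $Z$.
\end{definition}

By Lemma \ref{hodge} below, the choices do not matter. For $k=\dim Z$ we get a number $\int_Z\lambda_k$. It is a birational invariant, so it makes sense for quasi-projective $Z$ too. If $Z\subset\pp(d)$ has reduced general member, we use the family of normalizations and put
\[
L_k(Z)=\deg\bigl(H^{\dim Z-k}\cap\lambda_k[Z]\bigr).
\]
This is zero unless $0\le k\le\dim Z$. Thus $L^{d,\delta}_{k,\irr}=L_k(V^{d,\delta}_{\irr})$, and we set $L^{d,\delta}_k=L_k(V^{d,\delta})$.

\subsection{Generalized Severi varieties}
We follow the notation of \cite{CH}. For sequences of non-negative integers, $|\alpha|=\sum\alpha_i$, $I\alpha=\sum i\alpha_i$, $I^\alpha=\prod i^{\alpha_i}$ and $\binom{\alpha}{\alpha'}=\prod\binom{\alpha_i}{\alpha'_i}$. The $i$-th unit sequence is $e_i$.

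Fix a line $L$, sequences with $I\alpha+I\beta=d$, and a set $\Omega=\{p_{i,j}\}_{1\le j\le\alpha_i}$ of general points of $L$. Consider the reduced curves of degree $d$ and geometric genus $g$, not containing $L$, on whose normalization $L$ cuts out a divisor $\sum i\,q_{i,j}+\sum i\,r_{i,j}$. Here the \emph{assigned} point $q_{i,j}$ lies over $p_{i,j}$, and there are $\beta_i$ \emph{unassigned} points $r_{i,j}$. The closure of this locus is $V^{d,\delta}(\alpha,\beta)(\Omega)$. We use three facts about it.
\begin{enumerate}
\item[(CH1)] It has pure dimension $2d+g-1+|\beta|$. A general member is nodal and smooth along $L$. Its points of contact are distinct, and the unassigned ones avoid any given finite set \cite[Propositions 2.1, 2.2]{CH}.
\item[(CH2)] A family of reduced curves of degree $d$ and geometric genus $g$, each meeting $L$ in $e$ points outside a fixed finite set, has dimension at most $2d+g-1+e$ \cite[Corollary 2.7]{CH}.
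\item[(CH3)] For general $q\in L$, the components of the cycle $V^{d,\delta}(\alpha,\beta)(\Omega)\cdot H_q$ whose general member does not contain $L$ add up to $\sum_{\beta_i>0}i\,V^{d,\delta}(\alpha+e_i,\beta-e_i)(\Omega\cup\{q\})$ \cite[Theorems 1.2, 1.3]{CH}.
\end{enumerate}

\begin{definition}
Put $L_k^{d,\delta}(\alpha,\beta)=L_k(V^{d,\delta}(\alpha,\beta)(\Omega))$. For a sequence $\gamma$, define numbers $I^\gamma_j$ by
\[
\sum_{j\ge0}I^\gamma_j\,u^j=\prod_{m\geq 1}\Theta_m(u)^{\gamma_m},\qquad
\Theta_m(u)=\sum_{h=0}^{m-1}\frac1{h+1}\binom{m+h}{2h+1}u^h .
\]
\end{definition}

\begin{thm}\label{main}
For all $d\ge2$ and all $\delta,\alpha,\beta,k$,
\begin{align*}
L_k^{d,\delta}(\alpha,\beta)&=\sum_{i:\,\beta_i>0} i\,L_k^{d,\delta}(\alpha+e_i,\beta-e_i)\\
&\quad+\sum_{j=0}^k\ \sum I_j^{\beta'-\beta}\binom{\alpha}{\alpha'}\binom{\beta'}{\beta}L_{k-j}^{d-1,\delta'}(\alpha',\beta').
\end{align*}
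The inner sum runs over $\delta'\ge0$, $\alpha'\le\alpha$ and $\beta'\ge\beta$ with $I\alpha'+I\beta'=d-1$ and
\begin{equation}\label{jcond}
|\beta'-\beta|+\delta-\delta'=d-1-j .
\end{equation}
\end{thm}

For $d=1$ the number $L_k^{d,\delta}(\alpha,\beta)$ is $1$ if $\delta=k=0$ and is $0$ otherwise, so the theorem determines all of them. We have $I_0^\gamma=I^\gamma$ and $I_1^\gamma=\frac1{12}I^\gamma\sum\gamma_m(m^2-1)$. Hence $k=0$ is the recursion of \cite{CH}, and $k=1$ is the main theorem of \cite{F}.

We need no resolution of the moduli map, for the following reason. Suppose that an exceptional divisor over $H_q$ has $j$-dimensional fibers over $\pp(d)$. The class $\lambda_k$ can detect it only if the part of the stable curve which varies in these fibers has genus at least $j$. A dimension count shows that this genus is at most $j$, and that equality forces the plane curve to have only nodes and tacnodes.

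\subsection{Curves of given $p$-rank}
Let $\Bbbk$ be an algebraically closed field of characteristic $p>0$. By the $p$-rank of an integral plane curve we mean that of its normalization. Let $V^\circ\subset\pp(d)_\Bbbk$ be the variety of irreducible $\delta$-nodal curves.

\begin{thm}\label{prank}
Let $p$ be any prime, $d\geq 1$ and $0\le f\le g\le\binom{d-1}2$. The curves of $p$-rank $f$ form a non-empty subset of $V^\circ$ of pure dimension $3d+f-1$. The number of them through $3d+f-1$ general points, counted with multiplicity, is
\[
(p-1)(p^2-1)\cdots(p^{g-f}-1)\,L^{d,\delta}_{g-f,\irr}.
\]
\end{thm}

The multiplicities are those of the intersection with the locus of $p$-rank at most $f$ in $\mathcal A_g$. For $\delta=0$ the theorem gives smooth plane curves of every degree and every $p$-rank, in every characteristic. The analogous dimension statement for $\overline M_g$ is due to Faber and van der Geer \cite{FG}.

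We do not prove that the multiplicities are equal to one. Nor do we compute products of $\lambda$ classes, apart from $\lambda_1^2=2\lambda_2$.

\subsection{Structure of the paper}
Chapter \ref{remarks} contains two lemmas on families of nodal curves. In Chapter \ref{global} we find the divisors over $H_q$ which contribute to $L_k$. Chapter \ref{local} reduces their contributions to integrals over families of hyperelliptic curves, and Chapter \ref{calc} evaluates these integrals. We solve the recursion in Chapter \ref{solution} and prove Theorem \ref{prank} in Chapter \ref{charp}. The last chapter returns to the questions on polynomiality and slopes raised in \cite{F}.

\section{Remarks on families of nodal curves}\label{remarks}

\begin{lemma}\label{hodge}
Let $\CC$ and $\CC'$ be families of nodal curves over an irreducible variety $B$, with Hodge bundles $\EE,\EE'$ and geometric generic fibers $C,C'$. Suppose that the components of positive genus of $C'^{\nu}$ are dominated by distinct components of $C^\nu$. Then, after an alteration of $B$,
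\[
c(\EE)=c(\EE')\,c(\GG)
\]
for a vector bundle $\GG$ of rank $\ab(C)-\ab(C')$.
\end{lemma}

\begin{proof}
After an alteration, $B$ is smooth, and the components, the branches of the nodes and the given maps are defined over its function field. Normalizing along the nodes of the generic fiber changes the Hodge bundle by a trivial quotient, given by residues. So we may assume that $C$ and $C'$ are smooth.

The Hodge bundle is the bundle of invariant forms on the semi-abelian scheme $\operatorname{Pic}^0$. A homomorphism between the generic fibers of semi-abelian schemes over a normal base extends over the base \cite[I.2.7]{FC}. Apply this to the pullback and the norm for each given map. Their composite is multiplication by the degree, so $\EE'$ is a direct summand of $\EE$.
\end{proof}

\begin{lemma}\label{ghost}
Let $R$ be a complete discrete valuation ring with algebraically closed residue field of any characteristic. Let $\CC$ be a nodal curve over $R$ with smooth generic fiber, and $\eta:\CC\to\pp^2_R$ a morphism. Let $T$ be a connected subcurve of the special fiber contracted by $\eta$. Suppose that $T$ meets the rest of that fiber in one point, and that the restriction of $\eta$ to the rest is unramified there. Then $p_a(T)=0$.
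\end{lemma}

\begin{proof}
Compose $\eta$ with a general projection to $\pp^1_R$, and take the Stein factorization $\CC\to\CC'\to\pp^1_R$. Then $T$ is the fiber over a point $c\in\CC'$. The completed local ring at $c$ is a normal domain, finite over the corresponding ring of $\pp^1_R$. Its degree is one, because the special fiber has a single, generically reduced branch at $c$, which maps with degree one. So $\CC'$ is regular at $c$. A fiber of a proper birational morphism from a normal surface to a regular one has $H^1(\OO_T)=0$.
\end{proof}

\section{The degeneration}\label{global}

Let $V=V^{d,\delta}(\alpha,\beta)(\Omega)$ and $r=\dim V$. The Hodge bundle has rank at most $g+d-1<r$, and the varieties in the $j$-th inner sum of Theorem \ref{main} have dimension $r-1-j$. Both sides of the theorem therefore vanish for $k\ge r$, and we assume $k<r$.

Choose an alteration $\pi:\tilde V\to V$, with $\tilde V$ smooth, over which the normalization maps, marked at the points of contact, extend to a family of pointed stable maps $\eta:\CC\to\pp^2$. By taking several copies of the components of $\tilde V$, we arrange that $\pi$ has the same degree over all components of $V$. For general $q\in L$ write $\pi^*H_q=\sum m_EE$. Then
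\begin{equation}\label{sumE}
L_k(V)=\frac1{\deg\pi}\sum_E m_E\int_E\lambda_kH^{r-1-k}.
\end{equation}

Fix $E$, and let $C$ be the fiber of $\CC$ at a general point of $E$. Write the corresponding plane curve as $X=Y+aL$ with $L\not\subset Y$. Put
\[
Z=\pi(E),\qquad j=r-1-\dim Z,\qquad \rho=\ab(C)-\ab(Y_{\rm red}).
\]
The next proposition refines the dimension count of \cite[Section 3]{CH} by keeping track of $\rho$. We embed $\pp(d-1)$ in $\pp(d)$ by adding $L$.

\begin{proposition}\label{classify}
We have $\rho\le j$. If $\rho=j$, then one of the following holds.
\begin{enumerate}
\item[(I)] $a=0$ and $j=0$.
\item[(II)] $a=1$, and $Z$ is a component of some $V^{d-1,\delta'}(\alpha',\beta')(\Omega')$. Here $\Omega'\subset\Omega$ with the same orders of contact, $\beta'\ge\beta$, and \eqref{jcond} holds. The unassigned marked points, and the assigned ones over $\Omega'$, lie on $Y^\nu\subset C$, have distinct images, and keep their orders of contact. Except over the other $|\beta'-\beta|$ points of $Y\cap L$, the map $C\to X$ is the normalization.
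\end{enumerate}
\end{proposition}

\begin{proof}
Let $\overline Y\subset C$ be the union of the components which dominate a component of $Y$, and let $\nu$ be its number of nodes. Let $T$ run over the connected components of the union of the remaining components. Each $T$ is either \emph{contracted} by $\eta$, or maps onto $L$, in which case we call it \emph{horizontal}. The number $\tau$ of horizontal ones is at most $a$. Let $n_T=\#(T\cap\overline Y)$, and let $b_1(T)$ be the first Betti number of the dual graph of $T$. Every connected component of $C$ has positive degree, so $n_T\ge1$ for contracted $T$.

Let $g'$ be the geometric genus of $Y_{\rm red}$ and $b=\deg Y-\deg Y_{\rm red}$. The curve $\overline Y$ has at most $b$ more components than $Y_{\rm red}$. The formula for the arithmetic genus of $C$ gives
\begin{equation}\label{i1}
g-g'\ge\rho-b+\nu+\sum_T\bigl(n_T-1+b_1(T)\bigr).
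\end{equation}

A connected component of $C\cap\eta^{-1}(L)$ which maps to a point contains a marked point. Indeed, by the argument principle the equation of $L$ has zeros near it on the nearby fibers. So each of the $e$ points of $(Y\cap L)\smallsetminus\Omega$ is the image of an unassigned marked point or of a point of $T\cap\overline Y$ with $T$ horizontal. Hence
\begin{equation}\label{i2}
e\le|\beta|+\sum_{T\ \rm horizontal}n_T .
\end{equation}

Put $\epsilon=1$ if $a=0$, in which case $q\in Y$, and put $\epsilon=0$ otherwise. Apply (CH2) to $Y_{\rm red}$, adding $q$ to the fixed set $\Omega$ if $a=0$:
\begin{equation}\label{i3}
\dim Z\le2(d-a-b)+g'-1+e-\epsilon .
\end{equation}
Together these three inequalities give
\[
j-\rho\ge(2a-\tau-1+\epsilon)+b+\nu+\sum_Tb_1(T)+\sum_{T\ \rm contracted}(n_T-1).
\]
Every term on the right is non-negative, so $\rho\le j$.

Suppose that $\rho=j$. Then $a=\tau\le1$, the curve $Y$ is reduced, $\overline Y=Y^\nu$, each $T$ is a tree, and $n_T=1$ for contracted $T$. Moreover \eqref{i1}--\eqref{i3} are equalities. Equality in \eqref{i2} says that the marked points, and the points where the horizontal $T$ meets $Y^\nu$, have pairwise distinct images, and that the unassigned marked points map into $Y$. Every point of $Y^\nu$ over $L$ is one of these points, or is the attaching point of a contracted $T$ containing a marked point. It follows that $Y^\nu\to Y$ is injective over $L$, and that no unassigned marked point lies on a horizontal $T$.

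Thus $Z$ lies in a generalized Severi variety with $e-\epsilon$ unassigned points. By equality in \eqref{i3} it is a component of that variety. By (CH1), $Y$ is nodal and smooth along $L$.

Now $\eta$ is unramified on every non-contracted component. A connected contracted subcurve attached to the rest of $C$ at a single point of such a component has genus zero by Lemma \ref{ghost}. It carries at most one marked point, contrary to stability. So there is no contracted $T$, and the contracted components of a horizontal $T$ lie over $\eta(T\cap Y^\nu)$.

If $a=0$, then $C=Y^\nu$ and $j=\rho=0$. Let $a=1$. Near a marked point on $Y^\nu$, the divisor $\eta^*L$ on $\CC$ is a multiple of the marked section, so the order of contact is preserved. Hence $n_T=|\beta'-\beta|$. Equality in \eqref{i1} now reads $g-g'=j+|\beta'-\beta|-1$, which is \eqref{jcond}.
\end{proof}

By Lemma \ref{hodge}, on an alteration of $E$ we have $c(\EE)=c(\EE')c(\GG)$, where $\EE'$ comes from an alteration of $Z$ and $\GG$ has rank $\rho$. The class $c_{k-i}(\EE')H^{r-1-k}$ vanishes for $i<j$, since its degree exceeds $\dim Z$. The class $c_i(\GG)$ vanishes for $i>\rho$. So $E$ contributes to \eqref{sumE} only if $\rho=j$, and then
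\[
\int_E\lambda_kH^{r-1-k}=L_{k-j}(Z)\int_{E_X}\lambda_j,
\]
where $E_X$ is the fiber of $E$ over a general $X\in Z$. If $\rho<j$, then $\lambda_j$ has degree zero on every component of $E_X$. Using (CH3) for the divisors of type (I), we obtain
\begin{equation}\label{prelim}
L_k(V)=\sum_{i:\,\beta_i>0}i\,L_k^{d,\delta}(\alpha+e_i,\beta-e_i)+\sum_Z\mu(Z)\,L_{k-j}(Z).
\end{equation}
Here $Z$ runs over the components of all the varieties listed in (II), and
\[
\mu(Z)=\frac1{\deg\pi}\sum_{\pi(E)=Z}m_E\int_{E_X}\lambda_j .
\]

\section{Local geometry along the line}\label{local}

Let $\mathcal P_m\cong\cc^{m-1}$ be the space of polynomials $x^m+a_2x^{m-2}+\dots+a_m$. For $0\le h<m$, let $U_{m,h}\subset\mathcal P_m$ consist of those $P$ for which $P^2-1$ has $m-1-h$ double roots and otherwise simple roots. For such $P$ the curve $w^2=P(x)^2-1$ has geometric genus $h$. We shall see in Section \ref{compact} that $U_{m,h}$ has pure dimension $h$. Put
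\[
\ell_{m,h}=\int_{U_{m,h}}\lambda_h .
\]
Fix $Z$ as in \eqref{prelim}, and let $m_1,\dots,m_n$ be the list in which $m$ occurs $\beta'_m-\beta_m$ times. This chapter proves the following.

\begin{proposition}\label{mu}
We have $\mu(Z)=\binom{\beta'}{\beta}\sum_\hh\prod_{l=1}^n\ell_{m_l,h_l}$, where $\hh=(h_1,\dots,h_n)$ runs over the sequences with $0\le h_l<m_l$ and $\sum h_l=j$.
\end{proposition}

\subsection{A normal form}
Let $A$ be the variety parameterizing effective divisors $D_i$ of degree $\beta_i$ on $L$, together with a curve of degree $d$ which contains the subscheme $\sum i\,p_{i,j}+\sum iD_i$ of $L$. The marked points lift $\pi$ to a map $\hat\pi:\tilde V\to A$, whose image $\hat V$ is birational to $V$.

Let $X=Y\cup L$ be general in $Z$. There are $\binom{\beta'}\beta$ ways to choose, for all $i$, a set $D_i$ of $\beta_i$ unassigned points of contact of order $i$ of $Y$. By Proposition \ref{classify}, only the resulting points of $A$ matter for $\mu(Z)$. Fix one of them, $\hat X$. Call a point of $Y\cap L$ \emph{old} if it lies in $\Omega'$ or in some $D_i$, and \emph{new} otherwise. The new points have orders $m_1,\dots,m_n$.

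Take general affine coordinates with $L=\{y=0\}$. Near $\hat X$ the curves have equations
\[
yG(x,y)+s\,\Pi(x)=0,
\]
where $\Pi$ is the monic equation of $\sum i\,p_{i,j}+\sum iD_i$. The number $s$, the points of the $D_i$, and the polynomial $G$ (normalized by one linear condition) are local coordinates on $A$. The hyperplane $H_q$ is given by $s=0$. We examine the singular points of $X$ in turn.

At a node of $Y$, the condition that the node persists is one equation on $A$.

At an old point of order $i$, let $x_0$ be the nearby root of $\Pi$. Apply Weierstrass preparation and multiply $y$ by a unit depending on $x$ and the parameters. The equation becomes
\[
y^2+B(x)y+s(x-x_0)^i=0,
\]
and at $\hat X$ we have $B=(x-x_0)^iv_0$ with $v_0$ a unit. Use the implicit function theorem in the algebra of bounded holomorphic functions on a small disc. It gives a unique expression
\[
B=(x-x_0)^iv+s/v+\varepsilon
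\]
with $v$ near $v_0$ and $\varepsilon$ a small polynomial of degree less than $i$. The $i$ equations $\varepsilon=0$ say that the curve is $(y+(x-x_0)^iv)(y+s/v)=0$. In other words it has two branches, and the one deforming $Y$ has contact of order $i$ with $L$ at $x_0$.

At the $l$-th new point, the same operations give $y^2+B(x)y+s=0$. Since $\mathcal P_{m_l}$ is a versal unfolding of $x^{m_l}$, a change of $x$ depending on the parameters makes $B=-2P_l$ with $P_l\in\mathcal P_{m_l}$. With $w=y-P_l$, the curve is
\begin{equation}\label{tail}
w^2=P_l(x)^2-s .
\end{equation}

Let $\Sigma\subset A$ be defined near $\hat X$ by the equations at the nodes and at the old points. It is a version of the relaxed Severi variety of \cite[Section 4.4]{CH}. Put $W=\cc\times\prod\mathcal P_{m_l}$, with origin $o=(0,x^{m_1},\dots,x^{m_n})$.

\begin{lemma}
Near $\hat X$, the space $\Sigma$ is smooth and $(s,P_1,\dots,P_n):\Sigma\to W$ is a submersion. Its fiber over $o$ is identified with a neighborhood of $X$ in $Z$.
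\end{lemma}

\begin{proof}
Keep $s=0$ and the $D_i$ fixed, and vary $G$ in a direction $\dot G$. The derivative of the equation of a node is a non-zero multiple of the value of $\dot G$ there. At a point of contact, $\dot B$ is a unit times $\dot G(x,0)$, modulo $B$. The derivative of $\varepsilon$ is $\dot B$ modulo $(x-x_0)^i$, and that of $-2P_l$ is $\dot B$ modulo $x^{m_l-1}$.

So it suffices that the nodes of $Y$ and the scheme $Y\cap L$ impose independent conditions on forms of degree $d-1$. The scheme $Y\cap L$ does. On the multiples of $y$ the nodes do too, because $H^1(Y^\nu,\omega_{Y^\nu}(2))=0$. Finally, the fiber over $o$ consists of the deformations of $Y$ which preserve its nodes and contacts.
\end{proof}

We may therefore write $\Sigma\cong W\times Z$ near $\hat X$. Let $W_\hh\subset W$ be the closure of the locus where $s\ne0$ and each $P_l^2-s$ has $m_l-1-h_l$ double roots and otherwise simple roots. Necessarily $h_l\ge0$, since the double roots are roots of $P_l'$. The curves over this locus have the contacts prescribed by $\alpha$ and $\beta$, and they have $\delta'+d-1-n-\sum h_l$ nodes. By \eqref{jcond}, this equals $\delta$ exactly when $\sum h_l=j$. Hence the local branches of $\hat V$ contained in $\Sigma$ are the branches of the $r$-dimensional spaces $W_\hh\times Z$ with $\sum h_l=j$.

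Each connected component of the preimage in $\tilde V$ of a small neighborhood of $\hat X$ maps onto a branch of $\hat V$. Suppose that it meets $E_X$ for a divisor $E$ of type (II). By Proposition \ref{classify}, the two branches of the curve at each node and each old point stay separate in the nearby fibers, and the marked section lies on the branch deforming $Y$. So this connected component maps into $\Sigma$.

After moving $X$ slightly in $Z$, we may assume that the slice $W\times\{X\}$ is general. Its preimage in these connected components is then smooth, and the divisors in it which lie over $o$ are components of the fibers $E_X$, with $\ord(s)=m_E$. Proposition \ref{mu} thus follows from the next lemma.

\subsection{Separating the tacnodes}
\begin{lemma}
Let $\sum h_l=j$. Let $\phi$ be a projective, generically finite map from a manifold $\tilde W$ onto a neighborhood of $o$ in $W_\hh$, of the same degree over all branches. Suppose that the normalizations of the plane curves extend to a nodal family over $\tilde W$. Then, summing over the prime divisors $F\subset\phi^{-1}(o)$,
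\[
\frac1{\deg\phi}\sum_F\ord_F(s)\int_F\lambda_j=\prod_l\ell_{m_l,h_l}.
\]
\end{lemma}

\begin{proof}
By the projection formula, further alterations of $\tilde W$ do not change the left side. Put $U=\prod U_{m_l,h_l}$ and $M=\prod m_l$, and consider
\[
\sigma:\cc\times U\to W_\hh,\qquad (t,(P_l))\mapsto\bigl(t^{2M},\,(t^MP_l(t^{-M/m_l}x))\bigr).
\]
It sends $\{0\}\times U$ to $o$, and over a dense open set it is the cover $t^{2M}=s$. Pull this cover back to $\tilde W$ and resolve. We may then assume that there is a morphism $\psi:\tilde W\to\cc\times\overline U$, where $\overline U$ is a completion of $U$, such that $\phi=\sigma\psi$ over $\cc\times U$. Near $\{0\}\times U$ the map $\psi$ is proper of degree $\deg\phi/2M$. Since $s=t^{2M}$,
\begin{equation}\label{push}
\sum_F\ord_F(s)\,\psi_*[F]=\deg\phi\cdot[\{0\}\times\overline U].
\end{equation}
After another alteration, the disjoint union of the smooth complete models of the curves \eqref{tail} extends to a nodal family $\mathcal H$ over $\tilde W$, pulled back from an alteration of $\overline U$.

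Compare the two nodal families along a general arc through a point of $F$. Near the $l$-th new point, the family of plane curves is isomorphic to \eqref{tail}. Away from these points, the normalized total spaces of both families are smooth over the arc. Semistable reduction therefore inserts the same curves in both. The remaining components are $Y^\nu$ and $L$ in the first family, and the rational curves $w=\pm x^{m_l}$ in the second.

The curve $Y^\nu$ is constant along $F$. By Lemma \ref{hodge}, we may thus compute $\int_F\lambda_j$ from $\mathcal H$. For that family $\lambda_j=\prod\lambda_{h_l}$, and \eqref{push} gives the result.
\end{proof}

\section{Calculation of the local contribution}\label{calc}

\begin{proposition}\label{ell}
For $0\le h<m$ we have $\ell_{m,h}=\frac1{h+1}\binom{m+h}{2h+1}$.
\end{proposition}

There are $\binom{\alpha}{\alpha'}$ choices of $\Omega'$ in \eqref{prelim}. So this proposition and Proposition \ref{mu} complete the proof of Theorem \ref{main}. The case $m=1$ is trivial. We assume $m\ge2$ and put $c=m-1-h$.

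\subsection{A compactification}\label{compact}
Consider the space $\pp^{m-1}$ with coordinates $\xi_1,\dots,\xi_{m-1},v,t$ subject to $\sum\xi_i=0$. Define $P$ by $P'=m\prod(x-\xi_i)$ and $P(0)=v^m$. The chart $t=1$ is finite over $\mathcal P_m$. Let $U$ be a component of $U_{m,h}$. Choose an irreducible closed $B\subset\pp^{m-1}$ whose part in this chart maps onto the closure of $U$, and on which $\xi_1,\dots,\xi_c$ are generically the double roots of $P^2-1$. On $B$ we have
\[
P^2-t^{2m}=Q^2R,\qquad Q=\prod_{i\le c}(x-\xi_i),
\]
with $R$ monic of degree $2h+2$. Consider
\[
\kappa=\bigl(t^m:P(\xi_{c+1}):\dots:P(\xi_{m-1})\bigr):B\to\pp^h .
\]
If all these forms vanished, all critical values of $P$ would be zero. Then $P=x^m$ and all coordinates would vanish. So $\kappa$ is a finite morphism. Since $U_{m,h}$ is locally defined by $c$ equations, it follows that $\dim B=h$ and $\deg\kappa=m^h\deg B$.

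The curves $w^2=R(x)$, completed by two points at infinity, form a flat family $\mathcal X\to B$ of reduced connected curves of arithmetic genus $h$. Here $x$ has weight $1$ and $w$ has weight $h+1$. The forms $x^{h-i}dx/w$ show that its bundle of dualizing forms is $\FF=\OO(1)\oplus\dots\oplus\OO(h)$.

\subsection{Comparison of the two Hodge bundles}
The fibers of $\mathcal X$ need not be nodal, so $\FF$ may differ from $\EE$. Their top Chern classes nevertheless have the same degree. A similar equality for curves with ordinary cusps appears in \cite{CGRVW}. The support argument below is in the spirit of \cite{A}.

\begin{lemma}\label{compare}
$\int_B\lambda_h=h!\,\deg B$.
\end{lemma}

\begin{proof}
We may assume $h\ge1$. Over a smooth alteration $\tilde B$ of $B$ there is a nodal family $\CC$ with a birational morphism to $\mathcal X_{\tilde B}$. The latter space is normal, being a local complete intersection which is smooth in codimension one. So the morphism has connected fibers. Pullback on $H^1(\OO)$ gives a map $\FF^\vee\to\EE^\vee$.

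Let $\varphi:C\to X_b$ be a fiber of this morphism, over $b\in B$. Since $\varphi$ has connected fibers, $\varphi_*\OO_C$ is contained in the structure sheaf of the seminormalization $X_b^{\rm sn}$. Also $H^1(\varphi_*\OO_C)$ injects into $H^1(\OO_C)$. Hence the kernel of $\FF^\vee\to\EE^\vee$, at any point over $b$, lies in
\[
K_b=\ker\bigl(H^1(\OO_{X_b})\to H^1(\OO_{X_b^{\rm sn}})\bigr).
\]
If the roots of $R$ have multiplicities $n_i$, then $\dim K_b=\sum\lfloor(n_i-1)/2\rfloor$.

We claim that for $a\ge1$ the locus $\{\dim K_b=a\}$ has dimension at most $h-1-a$. Suppose first that $t\ne0$. A root of $R$ of multiplicity $n_i$ is a root of $P'/Q$ of multiplicity at least $n_i-1$. So at least $2a$ of the values $P(\xi_{c+1}),\dots,P(\xi_{m-1})$ equal $\pm t^m$. As $\kappa$ is finite, the locus has dimension at most $h-2a$.

Suppose next that $t=0$ and that $P$ has $l$ distinct roots. Because $Q$ divides $P'$, the polynomial $R=(P/Q)^2$ has the same $l$ roots. So $a=h+1-l$. The locus has dimension at most $l-2=h-1-a$, and the claim follows.

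Let $\mathbf P\to B$ be the bundle of lines in $\FF^\vee$. It has dimension $2h-1$. On $\mathbf P\times_B\tilde B$, the composite $\OO(-1)\to\FF^\vee\to\EE^\vee$ is a section of $\EE^\vee(1)$. By the claim, its zero locus has image of dimension at most $h-2$ in $\mathbf P$. So the $(h-1)$-cycle $c_h(\EE^\vee(1))$ pushes forward to zero in $\mathbf P$. We also have $c_h(\FF^\vee(1))=0$. With $\zeta=c_1(\OO_{\mathbf P}(1))$, subtraction gives
\[
\sum_{i=1}^h(-1)^i\zeta^{h-i}\bigl(\lambda_i[B]-c_i(\FF)\cap[B]\bigr)=0 \quad\text{in } A_*(\mathbf P)_\qq .
\]
By the projective bundle theorem every coefficient vanishes. Take $i=h$.
\end{proof}

\subsection{Proof of Proposition \ref{ell}}
Send $P\in U$ to the unordered set of its $h$ critical values $P(\xi_{c+1}),\dots,P(\xi_{m-1})$. The composite of this map with $B\dashrightarrow U$ has degree $h!\deg\kappa$, which is $m^h\int_B\lambda_h$ by Lemma \ref{compare}. Divide by the degree of $B$ over $U$, and sum over the components $U$. We find that $m^h\ell_{m,h}$ is the number of $P\in U_{m,h}$ with $h$ given general critical values.

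By Riemann's existence theorem, this is the number of factorizations of a fixed $m$-cycle into two permutations of types $2^a1^{m-2a}$ and $2^b1^{m-2b}$, with $a+b=c$, followed by $h$ transpositions. (Both numbers are $m$ times the weighted number of covers.)

Goulden and Jackson \cite{GJ} count the factorizations of an $m$-cycle into $n$ permutations of cycle types $\mu_1,\dots,\mu_n$, where $\mu_i$ has $l_i$ parts and $\sum(m-l_i)=m-1$. There are $m^{n-1}\prod(l_i-1)!/|\operatorname{Aut}\mu_i|$ of them, where $\operatorname{Aut}\mu_i$ permutes equal parts. Writing $C_{m,a}=\frac m{m-a}\binom{m-a}a$, we get
\[
\ell_{m,h}=\frac1m\sum_{a+b=c}C_{m,a}C_{m,b}.
\]
Now use Waring's identity
\begin{equation}\label{waring}
x_1^m+x_2^m=\sum_aC_{m,a}(-x_1x_2)^a(x_1+x_2)^{m-2a}.
\end{equation}
Squaring it shows that $\sum_{a+b=c}C_{m,a}C_{m,b}=C_{2m,c}$ for $c<m$. Therefore
\[
\ell_{m,h}=\frac{C_{2m,c}}m=\frac2{m+h+1}\binom{m+h+1}{2h+2}=\frac1{h+1}\binom{m+h}{2h+1}.
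\]
This proves Proposition \ref{ell}, and with it Theorem \ref{main}. \qed

\section{Solution of the recursion}\label{solution}

Put $u=z-2+z^{-1}$ and $[m]=(z^{m/2}-z^{-m/2})/(z^{1/2}-z^{-1/2})$. Identity \eqref{waring} with exponent $2m$, at $x_1=z^{1/2}$ and $x_2=-z^{-1/2}$, gives $\Theta_m(u)=[m]^2/m$.

G\"ottsche and Shende \cite{GS} define refined Severi degrees $N^{d,\delta}(\alpha,\beta)(z)$ by the recursion of \cite{CH}, with the factors $i$ and $I^{\beta'-\beta}$ replaced by $[i]$ and $\prod[m]^{\beta'_m-\beta_m}$.

\begin{corollary}\label{refined}
For all $d,\delta,\alpha,\beta$,
\[
\prod_m\Bigl(\frac{[m]}m\Bigr)^{\beta_m}\sum_kL_k^{d,\delta-k}(\alpha,\beta)\,u^k=N^{d,\delta}(\alpha,\beta)(z).
\]
\end{corollary}

\begin{proof}
By Theorem \ref{main}, the sum over $k$ satisfies the recursion of \cite{CH} with $I^{\beta'-\beta}$ replaced by $\prod([m]^2/m)^{\beta_m'-\beta_m}$. The prefactor turns this into the refined recursion. The two sides agree for $d=1$.
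\end{proof}

A \emph{marked floor diagram} of degree $d$ is a finite ordered set whose elements are floors, edges and ends, with $d$ floors. An edge $e$ leaves an earlier floor, enters a later floor, and has a positive integer weight $w_e$. An end leaves an earlier floor and has weight one. At each floor the outgoing weight exceeds the incoming weight by one, so there are $d$ ends. Block and G\"ottsche \cite[Theorems 5.7, 7.5]{BG} prove that $N^{d,\delta}(0,de_1)(z)$ is the sum of $\prod_e[w_e]^2$ over the diagrams with $n=d(d+3)/2-\delta$ elements.

Form generating series in $d$ and $n$, exponential in $n$. The series of all diagrams is the exponential of the series of connected ones. Likewise the series of the $L_k^{d,\delta-k}u^k$ is the exponential of the series for irreducible curves. Indeed, a component of $V^{d,\delta}$ is birationally a product of Severi varieties of irreducible curves, modulo permutations of equal factors. On this product $H$ is additive and $c(\EE)$ is multiplicative. Taking logarithms gives
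\begin{equation}\label{floor}
\sum_kL^{d,\delta-k}_{k,\irr}\,u^k=\sum_D\prod_e[w_e]^2,
\end{equation}
where $D$ runs over the connected diagrams of degree $d$ with first Betti number $\binom{d-1}2-\delta$.

\begin{corollary}\label{positive}
$L^{d,\delta}_{k,\irr}>0$ whenever $0\le k\le g\le\binom{d-1}2$.
\end{corollary}

\begin{proof}
As a polynomial in $u$, $[w]^2$ has degree $w-1$ and positive coefficients. Take a diagram with $d-1+g-k$ edges, all joining consecutive floors, and with total weight $i$ between floors $i$ and $i+1$. Its first Betti number is $g-k$, and $\sum(w_e-1)=\binom{d-1}2-g+k\ge k$. So it contributes positively to the coefficient of $u^k$.
\end{proof}

\section{Positive characteristic}\label{charp}

The $p$-rank of a nodal curve is the sum of the $p$-ranks of the components of its normalization and the first Betti number of its dual graph. It cannot increase under specialization.

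\subsection{A dimension bound}
The tropical method used here comes from Mikhalkin \cite{M} and Tyomkin \cite{T}, who bound the dimension in terms of the genus. That general members of Severi varieties of $\pp^2$ are nodal in characteristic $p$ is proved in \cite{CHT}.

\begin{lemma}\label{pdim}
Let $Z\subset\pp(d)_\Bbbk$ be an irreducible family of integral curves of $p$-rank $f$. Then $\dim Z\le3d+f-1$. The inequality is strict if the general member is not nodal.
\end{lemma}

\begin{proof}
Suppose that the general member meets the torus $xyz\ne0$, and that its normalization has $e$ points outside the torus. We first prove
\begin{equation}\label{torus}
\dim Z\le e+f-1 .
\end{equation}
Let $n=\dim Z$. Take a complete algebraically closed valued field $K\supset\Bbbk$, trivially valued on $\Bbbk$, and $n$ points of $(K^*)^2$ whose $2n$ coordinates have $\qq$-linearly independent valuations. Let $P_1,\dots,P_n\in\mathbb R^2$ be their valuation vectors. The points are generic over $\Bbbk$, so a general member of $Z(K)$ passes through them.

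Mark its normalization at points over these $n$ points and at the $e$ boundary points. Let $\Gamma$ be the dual graph, with legs, of a semistable model. Then $b_1(\Gamma)\le f$. The valuations of the two coordinates define a non-constant map $\Gamma\to\mathbb R^2$. It is affine, with slope $w_E\in\mathbb Z^2$, on each oriented edge or leg $E$. The outgoing slopes at each vertex sum to zero, and the $n$ interior legs have slope zero.

The number $\det(P,w_E)$ is the same for all $P$ in the image of $E$. These numbers form a flow on $\Gamma$, conserved at the vertices, with $e$ open legs. So they span a $\qq$-vector space of dimension at most $b_1(\Gamma)+e-1$. Each $P_i$ lies in the image of some $E_i$ with $w_{E_i}\neq0$, and the $n$ numbers $\det(P_i,w_{E_i})$ are linearly independent over $\qq$. This proves \eqref{torus}.

We may enlarge $Z$ to be invariant under $\mathrm{PGL}_3$. The first assertion follows from $e\le3d$. A non-nodal curve has a singular branch, or two tangent smooth branches, or three branches through one point. In the first two cases, move the point to $x=y=0$ and the tangent line to $y=0$. This lowers the dimension of the family by at most $3$ and gives $e\le3d-4$. In the third case, move the point to $x=y=0$. This lowers the dimension by at most $2$ and gives $e\le3d-3$. In each case \eqref{torus} yields $\dim Z\le3d+f-2$.
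\end{proof}

\subsection{Proof of Theorem \ref{prank}}
Put $k=g-f$ and $n=3d+f-1$, and let $R$ be the ring of Witt vectors of $\Bbbk$. The nodes of a nodal plane curve $X$ impose independent conditions on forms of degree $d$, since $H^1(X^\nu,\omega_{X^\nu}(3))=0$. So the irreducible $\delta$-nodal curves form a subscheme $\mathcal V^\circ\subset\pp(d)_R$ which is smooth over $R$ of relative dimension $n+k$. Its special fiber is $V^\circ$, and its curves have a simultaneous normalization.

By stable reduction for maps \cite{AO}, the closure of $\mathcal V^\circ$ has a normal alteration $\pi:\tilde{\mathcal V}\to\overline{\mathcal V^\circ}$, flat over $R$, carrying a family of stable maps. We may assume that it maps to a smooth toroidal compactification $\overline{\mathcal A}_g$. Intersection numbers are constant in a flat proper family, so
\begin{equation}\label{special}
\deg\pi\cdot L^{d,\delta}_{k,\irr}=\deg\bigl(\lambda_kH^n\cap[\tilde{\mathcal V}_\Bbbk]\bigr).
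\end{equation}
By \cite[Theorem 12.4]{EG}, the locus $S_f\subset\overline{\mathcal A}_g\otimes\Bbbk$ of $p$-rank at most $f$, which has pure codimension $k$, has class $(p-1)\cdots(p^k-1)\lambda_k$.

Consider a point of $\tilde{\mathcal V}_\Bbbk$ whose curve $C$ has $p$-rank at most $f$ and whose image $X$ contains $n$ given general points. We claim that $X\in V^\circ$. Let the components of $X_{\rm red}$ have degrees $d_i$ and $p$-ranks $f_i$. Then $\sum d_i\le d$ and $\sum f_i+b_1(C)\le f$. Lemma \ref{pdim} gives $n\le\sum(3d_i+f_i-1)$. So $X$ is integral of $p$-rank $f$, and $b_1(C)=0$. By the same lemma $X$ is nodal, and there are only finitely many such $X$. The curve $C$ consists of $X^\nu$ and of contracted trees attached to it at single points. These have genus zero by Lemma \ref{ghost}. Hence $X$ has geometric genus $g$, as claimed.

Thus $(p-1)\cdots(p^k-1)$ times \eqref{special} is the degree of an intersection product supported over a finite subset of $V^\circ$. Over $V^\circ$ we have $\pi_*[\tilde{\mathcal V}_\Bbbk]=\deg\pi\cdot[V^\circ]$. The projection formula now gives the stated count.

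The count is positive by Corollary \ref{positive}, so curves of $p$-rank $f$ exist in $V^\circ$. Every component of their locus has dimension at least $n$, because $S_f$ has codimension $k$ in a smooth stack, and at most $n$, by Lemma \ref{pdim}. \qed

\smallskip
The same argument applies to an alteration of the closure of $V^\circ$ over $\Bbbk$. It shows that the degree of $\lambda_k$ on the Severi variety of irreducible curves equals $L^{d,\delta}_{k,\irr}$ in every characteristic.

\section{Examples and applications}

\subsection{Quartics}
For $d=4$ the numbers $L^{d,\delta}_{k,\irr}$ are as follows.
\[
\begin{array}{c|cccc}
 &k=0&k=1&k=2&k=3\\ \hline
g=0&620\\
g=1&225&155\\
g=2&27&45&19\\
g=3&1&3&3&1
\end{array}
\]
For example, counted with multiplicity, $19(p-1)(p^2-1)$ quartics of genus two and $p$-rank zero pass through $11$ general points.

\subsection{Polynomiality}
For $k=1$, the following was suggested in \cite{F} on numerical evidence.

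\begin{corollary}
For $d\ge\max(1,\delta+k)$, the number $L_k^{d,\delta}$ is a polynomial in $d$ of degree $2(\delta+k)$, with leading coefficient $3^\delta/(2^k\,\delta!\,k!)$.
\end{corollary}

\begin{proof}
G\"ottsche and Kikwai \cite{GK} show that the coefficient of $t^i$ in $\log\sum_\delta N^{d,\delta}(0,de_1)(z)\,t^\delta$ is quadratic in $d$ for $d\ge i$. The coefficient of $t$ is $3(d-1)^2+\binom{d-1}2u$. So for $d\geq\delta+k$ the refined degree with $\delta+k$ nodes is a polynomial in $d$ with leading term $(3+u/2)^{\delta+k}d^{2(\delta+k)}/(\delta+k)!$. Take the coefficient of $u^k$ and use Corollary \ref{refined}.
\end{proof}

\subsection{Slopes}
Let $C^{d,\delta}_{\irr}$ be the one-dimensional linear section of $V^{d,\delta}_{\irr}$. It is a moving curve in $\overline M_g$ when $3d\ge2g+6$, and $C^{d,\delta}_{\irr}\cdot\Delta_0=(\delta+1)N^{d,\delta+1}_{\irr}$ \cite{F}. The slopes of these curves are tabulated in \cite{F} for $g\le21$ and $d$ near $2g/3$, and their asymptotics are left open there. Bakker and Grushevsky \cite{BaG} have shown that the minimal slope of an effective divisor has order $(\log g)^{-2}$, so the slopes of all moving curves tend to zero. We find the exact order of the part due to $\Delta_0$. The other boundary divisors, and the range $g=o(d)$, are not treated.

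\begin{proposition}
Fix $\epsilon>0$. For large $d$ and $\epsilon d\le g\le2d$, we have $L^{d,\delta}_{1,\irr}\asymp d^3N^{d,\delta+1}_{\irr}$, with constants depending only on $\epsilon$. Hence
\[
\frac{C^{d,\delta}_{\irr}\cdot\Delta_0}{C^{d,\delta}_{\irr}\cdot\lambda_1}\asymp\frac1g .
\]
\end{proposition}

\begin{proof}
Put $h=g-1$. Give each connected diagram with first Betti number $h$ the mass $\prod w_e^2$. Such a diagram has $d+h-1$ edges. By \eqref{floor}, the total mass is $N=N^{d,\delta+1}_{\irr}$, and $12L^{d,\delta}_{1,\irr}/N$ is the mean of $\sum(w_e^2-1)$. The total weight crossing any gap of the ordered set is at most $d$, so this sum is at most $d^3$. It remains to bound the mean from below. The letter $K$ will stand for various absolute constants.

First we show that $N\ge K^{-d}d^{3d+3h}$. Join floors $i$ and $i+1$ by $m_i$ edges of total weight $W_i=\min(i,d-i)$. Choose $1\le m_i\le6$ with $\sum(m_i-1)=h$, and with $m_i=1$ unless $W_i\ge d/4$. Since $w^2\ge\binom{w+1}2$, the sum of $\prod w_e^2$ over the weights of these $m_i$ edges is at least
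\[
\binom{W_i+2m_i-1}{3m_i-1}\ge(W_i/17)^{3m_i-1}.
\]
Each floor has at most two ends, so the ends can be placed after the last floor in at least $d!/2^d$ ways. Multiplying gives the bound.

Next we choose $h$ edges in each diagram. At each floor with an outgoing edge pick a heaviest one. These edges form a forest $T_0$. Extend it to a spanning tree $T_0\sqcup T_1$, and let $F$ be the set of the $h$ remaining edges. Suppose that $o_v$ edges and ends leave the floor $v$, and that the largest of their weights is $w_v$. Then every edge at $v$ has weight at most $o_vw_v$. Rooting the tree assigns distinct incident floors to its edges. Since $\prod_vw_v=\prod_{T_0}w_e$, we get
\begin{equation}\label{T1}
\prod_{e\in T_1}w_e\le\prod_vo_v\le K^d .
\end{equation}

We now bound the sum of $\prod_ew_e^2\prod_Fw_e^{-1/2}\prod_{T_1}w_e^{-2}$ over all diagrams. Fix which elements are floors, edges and ends. Fix also, at each floor, the numbers of incoming edges, of ends, and of outgoing edges in $T_0$, $T_1$ and $F$. There are at most $K^d$ choices. Then build the diagram from left to right.
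\begin{itemize}
\item At the place of an edge or an end, choose which of those already begun it is, with a factor $w$. The choices sum to at most $d$.
\item At a floor, choose the incoming edges, with the second factor $w$. This gives at most $d$ for each of them.
\item Then choose the outgoing weights. An edge of $F$ gives $\sum_{w\le d}w^{-1/2}\le2\sqrt d$, and an edge of $T_1$ gives $\sum w^{-2}\le2$. The weight of the edge in $T_0$ is forced.
\end{itemize}
The sum is therefore at most $K^dd^{3d+2h+h/2}$.

By \eqref{T1} and the bound on $N$, the mean of $\Pi=\prod_Fw_e^{-1/2}$ is at most $K^dd^{-h/2}$. The inequality of the means gives $\sum_Fw_e^2\ge h\,\Pi^{-4/h}$. By Jensen's inequality, the mean of $\sum_Fw_e^2$ is thus at least $hK^{-4d/h}d^2$. Since $h\ge\epsilon d-1$, this has order $d^3$.
\end{proof}

\begin{thebibliography}{CGRVW}
\bibitem[AO]{AO} D. Abramovich and F. Oort, \emph{Stable maps and Hurwitz schemes in mixed characteristics}, Contemp. Math. 276 (2001).
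\bibitem[A]{A} D. Arinkin, \emph{Cohomology of line bundles on compactified Jacobians}, Math. Res. Lett. 18 (2011).
\bibitem[BaG]{BaG} B. Bakker and S. Grushevsky, \emph{The asymptotic slopes of $\bar M_g$ and $\bar A_g$}, arXiv:2612.02343.
\bibitem[BG]{BG} F. Block and L. G\"ottsche, \emph{Refined curve counting with tropical geometry}, Compos. Math. 152 (2016).
\bibitem[B1]{B1} P. Bousseau, \emph{Tropical refined curve counting from higher genera and lambda classes}, Invent. Math. 215 (2019).
\bibitem[B2]{B2} P. Bousseau, \emph{Refined floor diagrams from higher genera and lambda classes}, Selecta Math. 27 (2021).
\bibitem[CH]{CH} L. Caporaso and J. Harris, \emph{Counting plane curves of any genus}, Invent. Math. 131 (1998).
\bibitem[CGRVW]{CGRVW} R. Cavalieri, J. Gallegos, D. Ross, B. Van Over and J. Wise, \emph{Pseudostable Hodge integrals}, Forum Math. 34 (2022).
\bibitem[CHT]{CHT} K. Christ, X. He and I. Tyomkin, \emph{On the Severi problem in arbitrary characteristic}, Publ. Math. IH\'ES 137 (2023).
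\bibitem[EG]{EG} T. Ekedahl and G. van der Geer, \emph{Cycle classes of the E-O stratification on the moduli of abelian varieties}, Progr. Math. 269 (2009).
\bibitem[FG]{FG} C. Faber and G. van der Geer, \emph{Complete subvarieties of moduli spaces and the Prym map}, J. Reine Angew. Math. 573 (2004).
\bibitem[FC]{FC} G. Faltings and C.-L. Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.
\bibitem[F]{F} M. Fedorchuk, \emph{Linear sections of the Severi variety and moduli of curves}, arXiv:0710.1623.
\bibitem[GK]{GK} L. G\"ottsche and B. Kikwai, \emph{Refined node polynomials via long edge graphs}, Commun. Number Theory Phys. 10 (2016).
\bibitem[GS]{GS} L. G\"ottsche and V. Shende, \emph{Refined curve counting on complex surfaces}, Geom. Topol. 18 (2014).
\bibitem[GJ]{GJ} I. Goulden and D. Jackson, \emph{The combinatorial relationship between trees, cacti and certain connection coefficients for the symmetric group}, European J. Combin. 13 (1992).
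\bibitem[M]{M} G. Mikhalkin, \emph{Enumerative tropical algebraic geometry in $\mathbb R^2$}, J. Amer. Math. Soc. 18 (2005).
\bibitem[T]{T} I. Tyomkin, \emph{On Zariski's theorem in positive characteristic}, J. Eur. Math. Soc. 15 (2013).
\end{thebibliography}
\end{document}
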